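\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmlocal}{Theorem \ref{thm:local}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
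\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Ring schemes and plethories over ring spectra]{A linearity theorem for ring schemes and plethories over commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P43, 14A30, 13F35, 55P65}

\begin{abstract}
We classify the smooth connected affine ring schemes over an arbitrary connective $E_\infty$-ring. Each of them is linear, that is, of the form $R \mapsto \hom(C,R)$ for a projective $E_\infty$-coalgebra $C$. We deduce that smooth connected plethories on $E_\infty$-rings are linear, and that the $p$-typical Witt vectors have no smooth model unless $p$ is invertible. For $T(n)$-local and $K(n)$-local $E_\infty$-rings we prove linearity with no smoothness or connectedness hypothesis.
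\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the representable ways of making one commutative ring spectrum out of another. Let $k$ be a connective $E_\infty$-ring. An affine \emph{ring scheme} over $k$ is a functor $W$ from connective $E_\infty$-$k$-algebras to connective $E_\infty$-rings such that
\[ \Omega^\infty W(R) \simeq \Map_{\CAlg_k}(P,R) \]
for some connective $k$-algebra $P$. A \emph{plethory} is a comonad on $k$-algebras whose underlying functor is a ring scheme. Plethories encode theories of rings with additional operations.

The simplest ring schemes are the \emph{linear} ones, $R \mapsto \hom_k(C,R)$, where $C$ is an $E_\infty$-coalgebra. Over ordinary rings there are many others \cite{greenberg,tall-wraith}. The basic example is the ring scheme of Witt vectors, whose underlying scheme is an affine space, and which gives the plethories of $\delta$-rings and $\lambda$-rings. Bergman and Hausknecht \cite[p.~336]{bergman-hausknecht} and Borger and Wieland \cite{borger-wieland} asked whether nonlinear plethories exist in characteristic zero. Carlson \cite{carlson} showed that they do not exist over a field of characteristic zero, and raised the problem of classification over other bases. Recently Antieau, H\"ubner, Kubrak and Nuiten \cite{ahkn} have shown that flat unipotent plethories over a regular ring extend to derived commutative rings, so the nonlinear examples persist there.

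We solve the classification problem for $E_\infty$-rings in the smooth connected case, over every connective base. Here \emph{smooth} means that the cotangent complex $L_{P/k}$ is projective, of any rank. The term \emph{connected} is explained in Definition \ref{def:smooth}. Both conditions hold when $\Omega^\infty W(R)$ is naturally a product of copies of $\Omega^\infty R$.

\begin{thmmain}
Let $k$ be a connective $E_\infty$-ring. Then $C \mapsto \hom_k(C,-)$ is a contravariant equivalence from the $\infty$-category of $E_\infty$-coalgebras that are projective as $k$-modules to the $\infty$-category of smooth connected ring schemes over $k$.
\end{thmmain}

Thus the characteristic zero answer holds over the sphere spectrum, over $\mathbb{Z}$, and even over $\mathbb{F}_p$. For example, unless $p$ is invertible in $\pi_0k$, no natural $E_\infty$-ring structure on $\Omega^\infty R \times \Omega^\infty R$ recovers the $p$-typical Witt vectors of length two for discrete $R$ (Corollary \ref{cor:witt}). This is a different phenomenon from the obstructions to lifting rings flatly to the sphere, for which see \cite{szafarczyk}. Neither hypothesis of the theorem can be dropped (Examples \ref{ex:constant} and \ref{ex:flat}), and we do not classify the ring schemes that fail them.

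At a single chromatic height, on the other hand, we obtain a complete classification.

\begin{thmlocal}
Let $E$ be $T(n)$ or $K(n)$, with $n \geq 1$, and let $k$ be an $E$-local $E_\infty$-ring. Then $C \mapsto \hom_k(C,-)$ is a contravariant equivalence from $E_\infty$-coalgebras in $E$-local $k$-modules to right adjoint functors from $E$-local $E_\infty$-$k$-algebras to $E$-local $E_\infty$-rings.
\end{thmlocal}

In both situations it follows that the corresponding plethories are linear (Corollary \ref{cor:plethory}).

Both proofs compare $W$ with its first derivative
\[ \der W(M) = \fib(W(k \oplus M) \to W(k)). \]
A cross-effect of the multiplication of $W$ gives a product on $\der W$. This product need not have a unit, and for the classical Witt vectors it does not. The main work is to find a unit $e$ and to prove that $w \mapsto w \cdot e$ is an equivalence $W(R) \to \der W(R)$. In the smooth case we do so by multiplying classes in $\pi_2W(R)$ by the generator of $H^2(\CP^\infty)$. This produces formal curves in the underlying ordinary ring scheme which serve as an exponential map in every characteristic. They are reminiscent of the series $b(x)$ in a Hopf ring \cite{ravenel-wilson}. In the local case we use a $v_n$ self-map in the manner of Bousfield and Kuhn \cite{bousfield,kuhn}. The additive part of that argument, Proposition \ref{prop:lex}, is close to Shi's results on costabilisation \cite{shi}.

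\subsection*{Outline of the paper}
Section \ref{sec:prelims} contains the definitions and the statement of the main theorem. In \S\ref{sec:map} we construct the map from a ring scheme to its derivative and obtain a criterion for linearity. We construct the formal curves in \S\ref{sec:curves}, and use them in \S\ref{sec:proof} to check the criterion. Section \ref{sec:local} treats the local case and plethories. Two coherence results, used from \S\ref{sec:map} onwards, are proved independently in \S\ref{sec:fundamental}.

\section{Preliminaries} \label{sec:prelims}

We first fix the two settings in which we work. We then define linear, smooth and connected ring schemes and state the main theorem.

\begin{convention} \label{convention}
We use $\infty$-categories as in \cite{HA}, and `lax' means `lax symmetric monoidal'. The letters $k$, $\D$ and $\M$ have one of two meanings.
\begin{itemize}
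  \item In the \emph{connective case}, $\D$ is the $\infty$-category of connective spectra.
  \item In the \emph{local case}, $\D$ is the $\infty$-category of $E$-local spectra, where $E$ is $T(n)$ or $K(n)$ for a prime $p$ and some $n \geq 1$.
\end{itemize}
In both cases $k \in \CAlg(\D)$ and $\M = \Mod_k(\D)$. The word `functor' always refers to these categories, so that in the connective case $\hom_k$ denotes the connective cover of the mapping spectrum.
\end{convention}

For a symmetric monoidal $\infty$-category $\mathsf{X}$ we give $\Fun(\mathsf{X},\D)$ the Day convolution, passing to a larger universe so that it exists. A multimorphism from $A_1,\dots,A_r$ to $B$ is a natural transformation
\[ A_1(X_1) \otimes \dots \otimes A_r(X_r) \to B(X_1 \otimes \dots \otimes X_r), \]
and (nonunital) commutative algebras are (nonunital) lax functors \cite[\S2.2.6]{HA}. We also use repeatedly that if $F$ is left adjoint to $j$, then
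\begin{equation} \label{eq:adjunction}
\Nat(A \circ j, B) \simeq \Nat(A, B \circ F).
\end{equation}

\begin{definition}[Ring schemes]
A \emph{ring scheme} over $k$ is a right adjoint functor $W: \CAlg(\M) \to \CAlg(\D)$. It is equivalent to ask that the underlying functor to $\D$ be a right adjoint. In the connective case, it is also equivalent to ask that $\Omega^\infty W$ be corepresented by some $P \in \CAlg(\M)$. These equivalences hold because the forgetful functors involved are conservative and preserve limits and filtered colimits.
\end{definition}

\begin{definition}[Linear ring schemes] \label{def:linear}
A lax right adjoint $G: \M \to \D$ induces a ring scheme $R \mapsto G(R)$. We call such ring schemes \emph{linear}.
\end{definition}

\begin{remark} \label{rem:coalgebras}
Lax right adjoints are the same thing as coalgebras. Evaluation at the unit identifies colimit-preserving functors $\D \to \M$ with objects of $\M$, so the right adjoints $\M \to \D$ are the functors $h_C = \hom_k(C,-)$. By \eqref{eq:adjunction}, a multimorphism from $h_{C_1},\dots,h_{C_r}$ to $h_C$ is a map
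\[ Y_1 \otimes \dots \otimes Y_r \otimes C \to (Y_1 \otimes C_1) \otimes \dots \otimes (Y_r \otimes C_r) \]
natural in $Y_i \in \D$, that is, a map $C \to C_1 \otimes \dots \otimes C_r$. So the lax functor $C \mapsto h_C$ is a fully faithful map of $\infty$-operads. It therefore identifies $E_\infty$-coalgebras in $\M$, contravariantly, with lax right adjoints $\M \to \D$.
\end{remark}

\begin{definition}[Smooth and connected] \label{def:smooth}
In the connective case, let $W$ be corepresented by $P$. Write $A = \pi_0k$ and $\OO = \pi_0P$. For a discrete $A$-algebra $B$, the ring $W(B)$ is discrete and consists of the $A$-algebra maps $\OO \to B$. Let $\ev_0,\ev_1: \OO \to A$ be the elements $0,1 \in W(A)$, and let $J = \ker(\ev_0)$. We say that:
\begin{itemize}
  \item $W$ is \emph{smooth} if $L_{P/k}$ is a projective $P$-module;
  \item $W$ is \emph{connected} if $Q \otimes_A \OO \to \lim_m Q \otimes_A \OO/J^m$ is injective for every $A$-module $Q$.
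\end{itemize}
Here and below, tensor products of discrete $A$-modules are underived.
\end{definition}

The next lemma justifies the second name.

\begin{lemma} \label{lem:connected}
The ring scheme $W$ is connected if $\OO$ is the symmetric algebra on a projective $A$-module, or if $\OO$ is a smooth $A$-algebra with geometrically connected fibres.
\end{lemma}
\begin{proof}
In the first case we can translate the generators so that $J$ is the ideal of elements of positive degree, and the claim is clear.

In the second case, the standard limit arguments \cite[IV, \S8, 9.7.7, 17.7.8]{EGA} let us assume that $A$ is noetherian. The $A$-modules $\OO$ and $\OO/J^m$ are flat. Hence the required injectivity holds for $Q$ if it holds for all finitely generated submodules of $Q$, and it is preserved by extensions. This reduces us to $Q = A/\mathfrak{p}$ with $\mathfrak{p}$ prime. The ring $\OO/\mathfrak{p}\OO$ is flat over $A/\mathfrak{p}$ with integral generic fibre, so it is a noetherian domain. Krull's intersection theorem now applies.
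\end{proof}

Here is our main theorem.

\begin{theorem}[Linearity of smooth connected ring schemes] \label{thm:main}
Let $k$ be a connective $E_\infty$-ring. Then $C \mapsto \hom_k(C,-)$ is a contravariant equivalence from the $\infty$-category of $E_\infty$-coalgebras that are projective as $k$-modules to the $\infty$-category of smooth connected ring schemes over $k$.
\end{theorem}

If $C$ is projective, then $\hom_k(C,-)$ is corepresented by the free $E_\infty$-algebra $\Sym_k(C)$, so it is indeed smooth and connected. The following examples show that both hypotheses are needed.

\begin{example} \label{ex:constant}
Let $k \neq 0$ and let $W(R)$ be the ring of locally constant functions $\operatorname{Spec}\pi_0R \to \mathbb{F}_p$. Then $P$ is a product of $p$ copies of $k$, so $L_{P/k} = 0$ and $W$ is smooth. It is not linear, since a linear ring scheme with vanishing cotangent complex is zero.
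\end{example}

\begin{example} \label{ex:flat}
Let $k = \mathbb{Z}$ and let $P$ be the discrete polynomial ring $\mathbb{Z}[x_0,x_1]$. Its tensor powers are discrete, so the Witt polynomials make it a commutative ring object in $\CAlg(\M)^{\mathrm{op}}$. Thus $\Map(P,-)$ takes values in animated rings, and hence in connective $E_\infty$-rings. This ring scheme is connected. It is not linear, because a linear ring scheme takes $B$ to a $B$-algebra, whereas this one takes $\mathbb{F}_p$ to $\mathbb{Z}/p^2$.
\end{example}

\section{The map from a ring scheme to its derivative} \label{sec:map}

This section applies to both cases of Convention \ref{convention}. We reduce the linearity of $W$ to the existence of a single tangent vector.

Let $\N$ be the $\infty$-category of nonunital commutative algebras in $\M$. It is symmetric monoidal under the tensor product of underlying modules, with unit $k$. The forgetful functor $u: \N \to \M$ is symmetric monoidal. Write $I^+ = k \oplus I$ for the unitalization of $I \in \N$. Proposition \ref{prop:fundamental} has the following two consequences.

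First, ring schemes are equivalent to lax right adjoints $\N \to \D$. The ring scheme $W$ corresponds to
\[ \Wb(I) := \fib(W(I^+) \to W(k)), \]
and we recover $W$ by restricting $\Wb$ to unital algebras. The linear ring scheme given by $G$ corresponds to $G \circ u$.

Second, the identity of $\M$ has a unique lift to a nonunital lax functor $t: \M \to \N$. By the uniqueness of lifts, $(tM)^+$ is the trivial square-zero extension $k \oplus M$, and
\begin{equation} \label{eq:projection}
tM \otimes I \simeq t(M \otimes uI)
\end{equation}
as nonunital lax functors of $(M,I)$. Put $\eps = t(k)$. This is a nonunital commutative algebra in $\N$ whose multiplication $\eps \otimes \eps \to \eps$ is an equivalence, and $\eps \otimes I \simeq tuI$.

\begin{definition}[The derivative] \label{def:derivative}
The \emph{derivative} of $W$ is the nonunital lax right adjoint
\[ \der W := \Wb \circ t : \M \to \D. \]
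Multiplication by an element $e \in \pi_0\der W(k) = \pi_0\Wb(\eps)$ is a natural transformation
\[ \ell_e: \Wb(I) \to \Wb(\eps \otimes I) \simeq \der W(uI). \]
We call $e$ a \emph{generator} if $\ell_e$ is an equivalence for all $I$. It is enough to check this for unital $I$, since any $I$ is the fibre of $I^+ \to k$.
\end{definition}

We need Lurie's theorem on quasi-units \cite[Theorem 5.4.4.5 and Corollary 5.4.4.7]{HA}. A \emph{quasi-unit} of a nonunital commutative algebra $L$ is a map from the monoidal unit to $L$, multiplication by which is homotopic to the identity of $L$. The theorem says that, in any symmetric monoidal $\infty$-category, forgetting the unit is an equivalence from commutative algebras to the subcategory of nonunital algebras having a quasi-unit and maps preserving it.

\begin{proposition} \label{prop:criterion}
The ring schemes that have a generator, together with the maps that take some generator to a generator, form a subcategory $\mathsf{K}$. The construction of Definition \ref{def:linear} is an equivalence from lax right adjoints $\M \to \D$ to $\mathsf{K}$.
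\end{proposition}
\begin{proof}
The functor $\N \to \Fun(\N,\D)$ given by $I \mapsto \Wb(I \otimes -)$ is lax and takes the unit to $\Wb$. It therefore lifts to a lax functor into $\Wb$-modules. Applying it to $\eps$, we find that
\[ L := \Wb(\eps \otimes -) \]
is a nonunital commutative algebra in $\Wb$-modules. By \eqref{eq:projection} its underlying nonunital lax functor is $\der W \circ u$.

For $a$ in the nonunital ring $\pi_0\der W(k) = \pi_0L(k)$, let $m_a$ denote multiplication by $a$, either on $L$ or on $\der W$. Then $m_am_b \simeq m_{ab}$ and $m_a\ell_b \simeq \ell_{ab}$.

Suppose that $e$ is a generator. On $L(I)$, the map $m_e$ is $\ell_e$ at the object $\eps \otimes I$, followed by the equivalence coming from $\eps \otimes \eps \simeq \eps$. On $\der W(M)$ it is $\ell_e$ at $tM$, followed by an equivalence. So $m_e$ is an equivalence in both cases. Choose $e_0$ with $ee_0 = e$. Then $m_em_{e_0} \simeq m_e$, so $e_0$ is a quasi-unit of both $L$ and $\der W$. Since $m_e\ell_{e_0} \simeq \ell_e$, it is also a generator.

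If $f: W \to W'$ takes $e$ to a generator, then $f(e)f(e_0) = f(e)$ shows that $f(e_0)$ is the quasi-unit for $W'$. So the maps in $\mathsf{K}$ are those that preserve quasi-units, and $\mathsf{K}$ is a subcategory.

By Lurie's theorem, $W \mapsto \der W$ is a functor from $\mathsf{K}$ to unital lax right adjoints. If $\Wb = G \circ u$, then $\der W = Gut \simeq G$, and the unit of $G(k)$ is a generator. So linear ring schemes, and the maps between them induced by lax transformations, lie in $\mathsf{K}$, and one composite is the identity.

For the other composite, apply Lurie's theorem in $\Wb$-modules. It makes $L$ a commutative $\Wb$-algebra, whose unit map is the equivalence $\ell_{e_0}$. Thus $\Wb \simeq \der W \circ u$ as lax functors. This equivalence is natural in $W \in \mathsf{K}$. Indeed, $W \mapsto L$ is a section of the cocartesian fibration over $\mathsf{K}$ whose fibres are the quasi-unital algebras in $\Wb$-modules. Forgetting units identifies the fibration of commutative $\Wb$-algebras with this one.
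\end{proof}

\section{Formal curves in a smooth ring scheme} \label{sec:curves}

In this section and the next we are in the connective case, $W$ is smooth, and we keep the notation of Definition \ref{def:smooth}. Our aim here is to find formal curves in $W$ along which the action of $W$ on $\der W$ is linear.

Let $C = k \otimes_P L_{P/k}$ be the cotangent complex at $0 \in W(k)$. It is a projective $k$-module, and $H := \pi_0C = J/J^2$ is a projective $A$-module. Let $d: J \to H$ be the projection. The universal property of the cotangent complex gives $\der W \simeq \hom_k(C,-)$. Hence for each space $K$ and each $M \in \M$ we have a natural isomorphism of cohomology groups
\begin{equation} \label{eq:cohomology}
\der W(M)^0(K) \cong \Hom_A(H,M^0(K)).
\end{equation}

For a $k$-algebra $R$ and an $R$-module $M$, there is an action
\[ W(R) \otimes \der W(M) \to \Wb(R \otimes tM) \simeq \der W(R \otimes M) \to \der W(M). \]
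It is natural in $(R,M)$. It is associative and unital up to homotopy, since the equivalences \eqref{eq:projection} are unique. When $R$ and $M$ are discrete, it is the usual action of $W(R)$ on the kernel of $W(R \oplus M) \to W(R)$.

We can write this last action in coordinates, as in \cite{borger-wieland}. Multiplication in $W$ is given by an algebra map $\mu: \OO \to \OO \otimes \OO$, and the identities $0 \cdot w = w \cdot 0 = 0$ show that $\mu(J) \subseteq J \otimes J$. So $\mu$ induces maps
\[ \delta: H \to J \otimes H, \qquad \Delta = (d \otimes 1)\delta: H \to H \otimes H. \]
The map $\Delta$ is cocommutative, and
\begin{equation} \label{eq:coaction}
(\mu \otimes 1)\delta = (1 \otimes \delta)\delta, \qquad (\ev_1 \otimes 1)\delta = 1.
\end{equation}
For discrete $B$, the action of $w \in W(B)$ on $v \in \Hom_A(H,B)$ is
\[ w \cdot v = (w \otimes v)\delta. \]

\begin{definition} \label{def:curves}
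Let $B$ be a discrete $A$-algebra and let $R = \tau_{\geq 0}B^{tS^1}$. The Tate construction is lax \cite[\S I.4]{nikolaus-scholze}, so $R$ is an $E_\infty$-$B$-algebra. Its homotopy ring is $B[x]$, with $x$ of degree $2$. Let $y$ generate $H^2(\CP^\infty;\mathbb{Z})$ and put $z = xy$. Then
\[ R^0(\CP^\infty) = B[[z]], \qquad R^0(\CP^1) = B[z]/z^2. \]
For a space $K$, write $R^K$ for the cotensor in connective $k$-algebras. Since $W$ preserves limits, the truncation $R^K \to \pi_0(R^K) = R^0(K)$ induces a ring homomorphism
\[ \theta_K: W(R)^0(K) = \pi_0W(R^K) \to W(R^0(K)). \]
The ring $W(B)$ is discrete, so $y$ determines a class $\eta \in W(B)^2(\CP^\infty)$. We also write $\eta$ for its image in $W(R)^2(\CP^\infty)$. For $\xi \in \pi_2W(R)$, we define
\[ \gamma_\xi := \theta_{\CP^\infty}(\eta \cdot \xi) \in W(B[[z]]). \]
This construction is natural in $W$.
\end{definition}

Since $\eta$ vanishes at the basepoint, $\gamma_\xi$ reduces to $0 \in W(B)$ modulo $z$. It therefore has a \emph{tangent vector} $a \in \Hom_A(H,B)$, defined by
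\[ \gamma_\xi(f) \equiv z\,a(df) \pmod{z^2} \qquad \text{for } f \in J. \]

\begin{proposition} \label{prop:curves}
Let $W$ be a smooth ring scheme and $B$ a discrete $A$-algebra. Then:
\begin{enumerate}
  \item every $a \in \Hom_A(H,B)$ is the tangent vector of some $\gamma_\xi$;
  \item for every $\xi$ and every $v \in \Hom_A(H,B)$, the map $\gamma_\xi \cdot v: H \to B[[z]]$ takes values in $zB$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $\theta_K$ is surjective. Indeed, the obstructions to lifting a map $P \to \pi_0(R^K)$ up the Postnikov tower of $R^K$ lie in the groups $\operatorname{Ext}^{i+1}_P(L_{P/k},\pi_i(R^K))$ for $i \geq 1$. These vanish because $L_{P/k}$ is projective.

Take $K = \CP^1$. The basepoint is a retract of $K$, so $\theta_K$ maps the reduced classes onto the kernel of $W(B[z]/z^2) \to W(B)$. That kernel is $\Hom_A(H,B)$. The restriction of $\eta$ to $\CP^1 = S^2$ is, up to sign, the double suspension of $1$. So every reduced class is the restriction of some $\eta \cdot \xi$. This proves (1).

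For (2), regard $v$ as an element of $\pi_0\der W(R)$. By naturality of the action, $\gamma_\xi \cdot v$ corresponds under \eqref{eq:cohomology} to
\[ (\eta \cdot \xi) \cdot v = \eta \cdot (\xi \cdot v) \in \der W(R)^0(\CP^\infty). \]
The $B$-module map $x: \Sigma^2B \to R$ is an isomorphism on $\pi_2$. Hence $\xi \cdot v$ is the image of a class $w \in \pi_2\der W(\Sigma^2B)$. Now $\eta$ comes from $W(B)$, and $\der W(x)$ commutes with the action of $W(B)$. So $\eta \cdot (\xi \cdot v)$ is the image of
\[ \eta \cdot w \in \der W(\Sigma^2B)^0(\CP^\infty) \cong \Hom_A(H,H^2(\CP^\infty;B)). \]
The map $x$ carries $H^2(\CP^\infty;B)$ onto $zB \subseteq B[[z]]$, which proves (2).
\end{proof}

\begin{remark}
It is essential here that we work with all $E_\infty$-algebras. If $p = 0$ in $B \neq 0$, then $R$ does not come from an animated ring, since divided powers would force $x^p = 0$. This is why there is no conflict with \cite{ahkn}.
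\end{remark}

\section{Proof of the linearity theorem} \label{sec:proof}

Let $W$ now be smooth and connected. We first show that its restriction to discrete rings is linear. We then check the criterion of Proposition \ref{prop:criterion}, for objects and for maps.

Take $B = \Sym_A(H)$, the ordinary symmetric algebra. By Proposition \ref{prop:curves}(1) we can choose a curve $\gamma = \gamma_\xi$ whose tangent vector is the inclusion $H \subseteq B$. Thus $\gamma: \OO \to B[[z]]$ is an $A$-algebra map with $\gamma(f) \equiv z\,df \pmod{z^2}$ for $f \in J$.

\begin{lemma} \label{lem:injective}
The natural maps $\Sym^m_A(H) \to J^m/J^{m+1}$ are isomorphisms. For every $A$-module $Q$, the map $\gamma \otimes 1: \OO \otimes Q \to (B \otimes Q)[[z]]$ is injective.
\end{lemma}
\begin{proof}
We have $\gamma(J^m) \subseteq z^mB[[z]]$. Taking the coefficient of $z^m$ gives the second map in
\[ \Sym^m_A(H) \twoheadrightarrow J^m/J^{m+1} \to B. \]
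The composite is the standard split inclusion. So the first map is an isomorphism and the second is split injective. In particular, the $J$-adic filtration of $\OO/J^m$ has projective quotients, and so it splits over $A$. It follows that $(\OO/J^m) \otimes Q \to (B \otimes Q)[z]/z^m$ is injective on associated graded modules, and hence injective. The last claim now follows from connectedness.
\end{proof}

\begin{proposition} \label{prop:classical}
Let $\Lambda = \{ f \in J \mid \gamma(f) \in zB \}$. Then $d: \Lambda \to H$ is an isomorphism. Let $\sigma$ be its inverse and put $e = \ev_1\sigma: H \to A$. Then $(1 \otimes e)\delta = \sigma$, and $\sigma$ extends to an isomorphism $\Sym_A(H) \to \OO$.
\end{proposition}
\begin{proof}
For $f \in \Lambda$ we have $\gamma(f) = z\,df$. So $d$ is injective on $\Lambda$ by Lemma \ref{lem:injective}.

By Proposition \ref{prop:curves}(2), the map $(1 \otimes v)\delta$ takes values in $\Lambda$ for every $v: H \to A$. Using a dual basis of the projective module $H$, we deduce that $\delta(H) \subseteq \Lambda \otimes H$. Hence
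\[ (\gamma \otimes 1)\delta = z\Delta. \]
Let $q: H \to Q$ be the cokernel of $d: \Lambda \to H$. Then $(q \otimes 1)\Delta = 0$, and so $(1 \otimes q)\Delta = 0$ by cocommutativity. Therefore
\[ (\gamma \otimes 1)(1 \otimes q)\delta = z(1 \otimes q)\Delta = 0. \]
Lemma \ref{lem:injective} gives $(1 \otimes q)\delta = 0$. Applying $\ev_1 \otimes 1$ and using \eqref{eq:coaction}, we get $q = 0$. So $d: \Lambda \to H$ is an isomorphism.

We now have $\delta = (\sigma \otimes 1)\Delta$, so \eqref{eq:coaction} says that $(e \otimes 1)\Delta = 1$. By cocommutativity $(1 \otimes e)\Delta = 1$, and hence $(1 \otimes e)\delta = \sigma$. Applying $1 \otimes 1 \otimes e$ to the first identity in \eqref{eq:coaction} gives
\[ \mu\sigma = (1 \otimes \sigma)\delta = (\sigma \otimes \sigma)\Delta. \]

By Lemma \ref{lem:injective}, the algebra map $\Sym_A(H) \to \OO$ extending $\sigma$ is an isomorphism on associated graded rings. So it is injective, and its image $S$ satisfies $\OO = S + J^m$ for all $m$. The formula for $\mu\sigma$ shows that $\mu(S)$ lies in the image of $S \otimes S$. Also $\mu(J^m)$ lies in the image of $\OO \otimes J^m$. So for each $f \in \OO$, the element $\mu(f)$ maps to zero in $(\OO/S) \otimes (\OO/J^m)$ for all $m$. By connectedness it maps to zero in $(\OO/S) \otimes \OO$. Applying $1 \otimes \ev_1$ shows that $f \in S$.
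\end{proof}

\begin{proposition} \label{prop:generator}
The element $e \in \Hom_A(H,A) = \pi_0\der W(k)$ is a generator. If $W'$ is another smooth connected ring scheme, with corresponding element $e'$, then every map $W \to W'$ takes $e$ to $e'$.
\end{proposition}
\begin{proof}
On unital algebras, $\ell_e: W(R) \to \der W(R)$ is the map $w \mapsto w \cdot e$. Its underlying map of spaces is corepresented by a map of $k$-algebras
\[ \Sym_k(C) \to P. \]
Since $(1 \otimes e)\delta = \sigma$, this induces on $\pi_0$ the isomorphism of Proposition \ref{prop:classical}. The induced map of cotangent complexes $P \otimes_k C \to L_{P/k}$ is then an isomorphism on $\pi_0$, where both sides are $\Omega^1_{\OO/A}$. Both modules are projective, so this map is an equivalence.

A map of connective $E_\infty$-rings is an equivalence if it is an isomorphism on $\pi_0$ and has vanishing relative cotangent complex \cite[Corollary 7.4.3.4]{HA}. Hence $\Sym_k(C) \simeq P$, and $e$ is a generator.

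Now let $f: W \to W'$ be a map. It induces $\phi: \OO' \to \OO$ and $\psi: H' \to H$, and it takes $e$ to $e\psi$. By naturality, $\gamma\phi$ is the curve $\gamma_{f(\xi)}$ in $W'$. Apply Proposition \ref{prop:curves}(2) to this curve, with $v = e'$. It says that
\[ (\gamma\phi \otimes e')\delta' = \gamma\phi\sigma' \]
takes values in $zB$. Thus $\phi\sigma'$ takes values in $\Lambda$, and so $\phi\sigma' = \sigma\psi$. Since $f$ preserves $1$, we conclude that
\[ e' = \ev_1\phi\sigma' = \ev_1\sigma\psi = e\psi. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:generator}, all smooth connected ring schemes, and all maps between them, lie in $\mathsf{K}$. By Proposition \ref{prop:criterion} and Remark \ref{rem:coalgebras}, $\mathsf{K}$ is opposite to the $\infty$-category of $E_\infty$-coalgebras in $\M$. The coalgebra attached to $W$ has underlying module $C$, which is projective when $W$ is smooth. We saw in \S\ref{sec:prelims} that, conversely, projective coalgebras give smooth connected ring schemes.
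\end{proof}

\begin{corollary} \label{cor:witt}
Let $k$ be a connective $E_\infty$-ring.
\begin{enumerate}
  \item A smooth connected ring scheme with $\pi_0P$ finitely generated over $\pi_0k$ has the form $R \mapsto R \otimes_k k'$, for an $E_\infty$-$k$-algebra $k'$ that is finitely generated and projective as a module.
  \item The ring scheme $R \mapsto R$ has a contractible space of endomorphisms.
  \item Suppose that $p$ is not invertible in $\pi_0k$. Then no smooth ring scheme over $k$ restricts, on discrete algebras, to the $p$-typical Witt vectors of length $m$ with $2 \leq m \leq \infty$, or to the big Witt vectors.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) the module $H$ is finitely generated, and we take $k'$ to be the dual of $C$. Part (2) holds because $k$ is the terminal coalgebra.

A ring scheme as in (3) is connected by Lemma \ref{lem:connected}, so it is linear and takes each $B$ to a $B$-algebra. Take $B$ to be a residue field of $\pi_0k$ of characteristic $p$. Then $p \neq 0$ in each of the listed rings of Witt vectors of $B$, a contradiction.
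\end{proof}

\section{Local ring schemes and the linearity of plethories} \label{sec:local}

We next check the criterion of Proposition \ref{prop:criterion} in the local case, where it holds for every ring scheme. We then apply both theorems to plethories.

By the periodicity theorem \cite{hopkins-smith} and the Freudenthal suspension theorem, there is a finite pointed $p$-torsion complex $V$ of type $n$ with a $v_n$ self-map $\Sigma^sV \to V$, where $s > 0$. We write $(-)^V$ for the pointed cotensor, which is a finite limit.

\begin{lemma} \label{lem:periodic}
In the local case there is an equivalence $I^V \simeq (tuI)^V$, natural in $I \in \N$.
\end{lemma}
\begin{proof}
The cofibre of the self-map has type $n+1$, so it is $E$-acyclic. The self-map therefore induces an equivalence $I^V \simeq \Omega^sI^V$. This makes $(-)^V$ the zeroth term of a spectrum object in $\Fun(\N,\N)$. Equivalently, there is a functor
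\[ X: (\Sp^{\mathrm{fin}})^{\mathrm{op}} \times \N \to \N, \]
preserving finite limits in the first variable, with $X(\mathbb{S},I) = I^V$. Both $X$ and $tuX$ lift $uX$, so they are equivalent by Proposition \ref{prop:fundamental}(2). Finally, $tu$ commutes with $(-)^V$.
\end{proof}

Write $\Lex$ for the $\infty$-category of functors that preserve finite limits.

\begin{proposition} \label{prop:lex}
In the local case, $u^*: \Lex(\M,\D) \to \Lex(\N,\D)$ is an equivalence with inverse $t^*$.
\end{proposition}
\begin{proof}
Both $\infty$-categories are stable, with pointwise limits and $T(n)$-local mapping spectra. We have $t^*u^* \simeq 1$. By Lemma \ref{lem:periodic} there is a natural equivalence
\[ F^V \simeq (u^*t^*F)^V \qquad \text{for } F \in \Lex(\N,\D). \]

Let $F$ and $F'$ lie in the image of $u^*$. The map of spectra $\hom(F,F') \to \hom(t^*F,t^*F')$ has a section induced by $u^*$, so its fibre $Z$ is a summand of $\hom(F,F')$. Let $T$ be the endomorphism ring spectrum of the dual of $\Sigma^\infty V$. Applying $(-)^V$ gives the map
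\[ \hom(F,F') \to \hom(F^V,F'^V) \simeq \hom(F,F') \otimes T \]
induced by the unit of $T$. By the natural equivalence above, this map factors through $\hom(t^*F,t^*F')$, so it is null on $Z$. Hence the unit map $Z \to Z \otimes T$ is null. After tensoring with $T$ that map is split injective, so $Z \otimes T = 0$. As $T$ has type $n$ and $Z$ is $T(n)$-local, $Z = 0$. So $u^*$ is fully faithful.

The image of $u^*$ is then closed under limits and shifts, and it contains $F^V$ for every $F$. So it contains $F^Y$ for every $Y$ in the localizing subcategory of spectra generated by $\Sigma^\infty V$. Take $Y$ to be the fibre of the finite localization of $\mathbb{S}$ away from $\Sigma^\infty V$ \cite{miller}. The map $Y \to \mathbb{S}$ is a $T(n)$-equivalence, so $F \simeq F^Y$ lies in the image.
\end{proof}

\begin{theorem}[Linearity of local ring schemes] \label{thm:local}
Let $E$ be $T(n)$ or $K(n)$, with $n \geq 1$, and let $k$ be an $E$-local $E_\infty$-ring. Then $C \mapsto \hom_k(C,-)$ is a contravariant equivalence from $E_\infty$-coalgebras in $E$-local $k$-modules to right adjoint functors from $E$-local $E_\infty$-$k$-algebras to $E$-local $E_\infty$-rings.
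\end{theorem}
\begin{proof}
By Proposition \ref{prop:lex} we have $1 \simeq u^*t^*$. Evaluating at $k$ gives an equivalence $\alpha_F: F(k) \to F(\eps)$, natural in $F \in \Lex(\N,\D)$. For a ring scheme $W$, put $e = \alpha_{\Wb}(1)$. Every map of ring schemes preserves this element. By Proposition \ref{prop:criterion} and Remark \ref{rem:coalgebras}, it remains to show that $e$ is a generator.

Fix $I \in \N$. Since $\M$ is stable, $- \otimes I$ preserves finite limits in $\N$. So $F = \Wb(- \otimes I)$ lies in $\Lex(\N,\D)$. Multiplication by a class $w \in \pi_m\Wb(I)$ is a map $\Sigma^m\Wb \to F$, and naturality of $\alpha$ for this map gives
\[ \alpha_F(w) = \alpha_F(1 \cdot w) = e \cdot w = \ell_e(w). \]
Thus $\ell_e: \Wb(I) \to \Wb(\eps \otimes I)$ agrees on homotopy groups with the equivalence $\alpha_F$.
\end{proof}

\begin{definition}[Plethories]
In either case of Convention \ref{convention}, a \emph{plethory} over $k$ is a comonad on $\CAlg(\M)$ whose underlying functor is a right adjoint. It is \emph{linear} if it is induced by a comonad in lax endofunctors of $\M$ whose underlying functor is a right adjoint. It is \emph{smooth} or \emph{connected} if its underlying ring scheme is.
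\end{definition}

\begin{corollary} \label{cor:plethory}
In the connective case every smooth connected plethory is linear. In the local case every plethory is linear. In both cases the inducing comonad on $\M$ is unique up to contractible choice.
\end{corollary}
\begin{proof}
A right adjoint endofunctor of $\CAlg(\M) = \CAlg(\D)_{k/}$ is a ring scheme $W$ together with an $E_\infty$-map $k \to W(k)$. Likewise, a lax right adjoint endofunctor of $\M$ is a lax right adjoint $G: \M \to \D$ together with an $E_\infty$-map $k \to G(k)$.

Consider the functor that takes a lax right adjoint endofunctor of $\M$ to the induced endofunctor of $\CAlg(\M)$. It is monoidal for composition. In the local case it is an equivalence onto the right adjoint endofunctors, by Theorem \ref{thm:local}. In the connective case, restrict it to those endofunctors whose left adjoint takes $k$ to a projective module. These left adjoints preserve all projective modules, so they are closed under composition. By Theorem \ref{thm:main}, the restricted functor is an equivalence onto the smooth connected endofunctors.

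In both cases we have a monoidal equivalence, and hence an equivalence between $\infty$-categories of comonads.
\end{proof}

When $k$ is the unit of $\D$, we have $h_C \circ h_{C'} \simeq h_{C \otimes C'}$, and linear plethories are given by cocommutative bialgebras, just as in Carlson's theorem.

\section{Coherence results for functors of nonunital algebras} \label{sec:fundamental}

It remains to prove the two facts that we assumed in \S\ref{sec:map}. They hold in both cases of Convention \ref{convention}.

\begin{proposition} \label{prop:fundamental}
Let $j: \CAlg(\M) \to \N$ be the forgetful functor.
\begin{enumerate}
  \item Restriction along $j$ is an equivalence from lax right adjoints $\N \to \D$ to ring schemes. On underlying functors its inverse is $W \mapsto \Wb$.
  \item Let $\mathsf{B}$ be an additive $\infty$-category and let $F: \mathsf{B} \times \mathsf{B}' \to \M$ be additive in the first variable. Then the space of lifts of $F$ along $u: \N \to \M$ is contractible. Suppose further that $\mathsf{B}$ and $\mathsf{B}'$ are symmetric monoidal, that the tensor product of $\mathsf{B}$ is additive in each variable, and that $F$ is nonunital lax. Then the space of nonunital lax lifts is also contractible.
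\end{enumerate}
\end{proposition}

Both parts are cross-effect arguments of the kind found in \cite[\S3]{goodwillie}. The use of the diagonal to compare a functor with its cross-effects, when sums and products agree, is as in \cite{mccarthy} and \cite[\S2]{ching}. Part (2) is also related to the identification of spectrum objects in augmented algebras with modules \cite{basterra-mandell}.

\begin{lemma} \label{lem:orthogonal}
Consider functors with values in a pointed $\infty$-category.
\begin{enumerate}
  \item Suppose that a variable $X$ ranges over a pointed $\infty$-category, that $K$ vanishes when $X = 0$, and that $L$ is independent of $X$. Then $\Nat(K,L) \simeq *$.
  \item Let $X,X_1,\dots,X_r$ range over an additive $\infty$-category, with $r \geq 2$. Suppose that $K(X_1,\dots,X_r)$ vanishes when any $X_i$ is zero, and that $L(X)$ preserves finite products. Then $\Nat(K(X,\dots,X),L(X)) \simeq *$.
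\end{enumerate}
In both parts the functors may depend on further variables.
\end{lemma}
\begin{proof}
In (1), a map from $K$ to $L$ is a map out of the colimit of $K$ over $X$. This colimit is the value of $K$ at the terminal object $X = 0$, so it is zero.

In (2), the direct sum is left adjoint to the diagonal. By \eqref{eq:adjunction}, the space in question is
\[ \Nat(K(X_1,\dots,X_r),L(X_1 \oplus \dots \oplus X_r)) \simeq \prod_{i} \Nat(K(X_1,\dots,X_r),L(X_i)). \]
Since $r \geq 2$, each factor is contractible by (1).
\end{proof}

\begin{proof}[Proof of part (1) of Proposition \ref{prop:fundamental}]
The tensor product of $\CAlg(\M)$ is the coproduct. So functors $\CAlg(\M) \to \CAlg(\D)$ are the same as lax functors $\CAlg(\M) \to \D$ \cite[Theorem 2.4.3.18]{HA}. The functor $j$ is symmetric monoidal. It is therefore enough to show that $j^*$ is an equivalence between the full suboperads of the two Day convolutions spanned by the right adjoints.

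Let $W: \CAlg(\M) \to \D$ be a right adjoint. Unitalization identifies $\N$ with augmented algebras, so $\Wb$ is a right adjoint. We have $(jR)^+ \simeq R \times k$ over $k$, and hence $\Wb j \simeq W$. So $j^*$ is essentially surjective.

Now let $F_1,\dots,F_r,F: \N \to \D$ be right adjoints, with $r \geq 0$. Unitalization is left adjoint to $j$. By \eqref{eq:adjunction}, the space of multimorphisms from $F_1j,\dots,F_rj$ to $Fj$ is
\[ \Nat\bigl(F_1(I_1) \otimes \dots \otimes F_r(I_r),\; F(I_1^+ \otimes \dots \otimes I_r^+)\bigr). \]
The augmentations make the algebras $\bigotimes_{i \in S} I_i^+$, for $S \subseteq \{1,\dots,r\}$, into a cube in $\N$. Its total fibre is $I_1 \otimes \dots \otimes I_r$, and $F$ preserves this total fibre. Each vertex with $S \neq \{1,\dots,r\}$ is independent of some $I_i$, while $\bigotimes_i F_i(I_i)$ vanishes when any $I_i$ is zero. By Lemma \ref{lem:orthogonal}(1), these vertices contribute contractible spaces of natural transformations. So the displayed space is equivalent to
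\[ \Nat\bigl(F_1(I_1) \otimes \dots \otimes F_r(I_r),\; F(I_1 \otimes \dots \otimes I_r)\bigr). \]
The equivalence is induced by the unit maps $I_i \to jI_i^+$, so it is the map given by $j^*$.
\end{proof}

\begin{proof}[Proof of part (2) of Proposition \ref{prop:fundamental}]
Give functors to $\M$, and nonunital lax functors to $\M$, the pointwise tensor product. A lift of $F$ is then a nonunital commutative algebra structure on $F$ in the relevant symmetric monoidal $\infty$-category \cite[\S3.2.4]{HA}. It is enough to show that $\Map(F^{\otimes r},F)$ is contractible for all $r \geq 2$, since the reduced nonunital endomorphism operad of $F$ is then terminal.

For plain functors this is Lemma \ref{lem:orthogonal}(2).

For nonunital lax functors, regard $F^{\otimes r}$ and $F$ as nonunital commutative algebras for the Day convolution. The bar resolution writes $F^{\otimes r}$ as a colimit of free algebras, each generated by a colimit of positive Day convolution powers of $F^{\otimes r}$. So $\Map(F^{\otimes r},F)$ is a limit of spaces of the form
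\[ \Nat\bigl(F(Z_1)^{\otimes r} \otimes \dots \otimes F(Z_m)^{\otimes r},\; F(Z_1 \otimes \dots \otimes Z_m)\bigr), \qquad m \geq 1. \]
Each of these is contractible by Lemma \ref{lem:orthogonal}(2), applied to the $\mathsf{B}$-component of $Z_1$.
\end{proof}

\end{document}
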